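\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\h}{\mathfrak h}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Limit sets only in high dimensions]{Continua in the 3-Sphere that are Limit Sets only in High Dimensions}
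\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\geq 2$ be an integer. We construct a two-dimensional continuum $X\subset\Sp^3$ that is homeomorphic to the limit set of a convex co-compact group of isometries of $\Hy^N$ for some $N$, but for no $N\leq D$. This answers a question of Douba, Lee, Marquis and Ruffoni in the negative.
\end{abstract}

\maketitle

\section*{Introduction}

A basic problem about higher dimensional Kleinian groups is to decide which compact spaces are limit sets of convex co-compact subgroups of $\Isom(\Hy^N)$, and for which $N$, see \cite{Kap08}. The list of examples has lately been growing. After Bourdon's groups with Menger curve limit sets \cite{Bo97b}, Ma \cite{Ma26} realised the two-dimensional Menger compactum, Douba--Lee--Marquis--Ruffoni \cite{DLMR1} realised the Pontryagin sphere in $\partial\Hy^4$, and Ma--Yoon--Zheng \cite{MYZ} realised some of the Pontryagin surfaces in $\partial\Hy^5$. A general construction of limit sets of dimension at most three, in which $N$ depends on the example, is given in \cite{DLMR2}.

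A limit set in $\partial\Hy^{d+1}$ embeds in $\Sp^d$, and the Pontryagin examples just mentioned are realised in the least dimension that this allows. Douba--Lee--Marquis--Ruffoni ask whether this is the only restriction on the dimension \cite[Question 1.8]{DLMR2}:

\begin{quote}
\emph{If $X\subset\Sp^d$ is homeomorphic to the limit set of a convex co-compact subgroup of $\Isom(\Hy^N)$ for some $N$, is it homeomorphic to the limit set of a convex co-compact subgroup of $\Isom(\Hy^{d+1})$?}
\end{quote}

For a fixed \emph{group} there are other restrictions, such as Pansu's conformal dimension \cite{Pa89}. However, the question allows us to change the group. For instance, there are hyperbolic groups with Menger curve boundary and arbitrarily large conformal dimension \cite{Bo97a}, while the Menger curve is already a limit set in $\partial\Hy^4$, see \cite{DLMR1}.

In this paper we show that the answer is negative for every $d\geq 3$, and that $d+1$ cannot be replaced by any function of $d$:

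\begin{customthm}{\ref{main}}
For every $D\geq 2$ there is a two-dimensional continuum $X\subset\Sp^3$ such that:
\begin{itemize}
\item[(i)] $X$ is homeomorphic to the limit set of a convex co-compact right-angled reflection group in $\Isom(\Hy^N)$, for some $N$;
\item[(ii)] $X$ is not homeomorphic to the limit set of any convex co-compact subgroup of $\Isom(\Hy^n)$ with $n\leq D$.
\end{itemize}
\end{customthm}

We start from a reflection group that has no quasi-isometric embedding in $\Hy^D$ and glue to it co-compact reflection groups of $\Hy^3$. The new limit set contains countably many $2$-spheres, and the Cayley graph of the first group can be read off from the way in which they intersect. The idea of recovering a group from the $2$-spheres in its boundary is due to Kapovich--Kleiner \cite{KK00}, who used it to build a topologically rigid hyperbolic group.

The same continua are also excluded from complex and quaternionic hyperbolic spaces of small dimension, see Corollary \ref{pinched}.

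\section{Background}

\subsection{Notation and Conventions}
We write $\cong$ for homeomorphic and $\partial Z$ for the Gromov boundary of a hyperbolic group or of a proper geodesic hyperbolic space $Z$. For $C\subset Z$ we denote by $\partial C\subset\partial Z$ the set of accumulation points of $C$. A discrete group $\Gamma$ of isometries of $\Hy^n$, or of a Hadamard manifold of curvature at most $-1$, is \emph{convex co-compact} if it acts co-compactly on a non-empty closed convex set. Torsion is allowed. Such a group is hyperbolic, its orbit maps are quasi-isometric embeddings, and its limit set is homeomorphic to $\partial\Gamma$.

Besides the stability of quasi-geodesics \cite{BH99}, we use three standard facts.
\begin{itemize}
\item[(H1)] Quasi-convex subgroups $H,H'$ of a hyperbolic group satisfy $\partial H\cap\partial H'=\partial(H\cap H')$, see \cite{GMRS}.
\item[(H2)] If the sets $C_i\subset Z$ are uniformly quasi-convex and their distance from a base point tends to infinity, then the diameter of $C_i\cup\partial C_i$ in the compact metrisable space $Z\cup\partial Z$ tends to zero.
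\item[(H3)] Let $Z$ be a Cayley graph of a non-elementary hyperbolic group. An action on $Z$ by graph automorphisms is proper and co-compact if and only if the induced action on the space of distinct triples of $\partial Z$ is, see \cite{Bow99}. Indeed, the map sending a triple to its centre is proper, coarsely onto and coarsely equivariant, and it is bounded on compact sets.
\end{itemize}

\subsection{Some Coxeter group topology}
Our reference for this material is \cite{Da08}. Let $L$ be a finite flag complex. The \emph{right-angled Coxeter group} $W_L$ has one generator of order two for each vertex of $L$, and one commutation relation for each edge. Its Cayley graph $\G_L$ is the $1$-skeleton of a CAT(0) cube complex $\Sigma_L$ of dimension $\dim L+1$, the \emph{Davis complex}. We call the hyperplanes of $\Sigma_L$ \emph{walls}. All the edges dual to a wall carry the same generator, which is the \emph{label} of the wall. If $W_L$ is hyperbolic, then $\partial W_L$ is the visual boundary of $\Sigma_L$, and $\dim\partial W_L\leq\dim L$ by \cite{BM91}. For full subcomplexes $I,J\subset L$ the following hold.
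\begin{itemize}
\item[(C1)] The group $W_I$ is a subgroup of $W_L$, and killing the other generators is a retraction onto it. We have $W_I\cap W_J=W_{I\cap J}$. Each coset $gW_I$ spans a convex subcomplex $g\Sigma_I$. By the Helly property, finitely many such cosets that intersect pairwise have a common element.
\item[(C2)] Two reduced words for the same element differ by a sequence of swaps of consecutive commuting letters. The centraliser of a generator $s$ is $W_{\st(s)}$, where $\st(s)$ is the star of $s$.
\item[(C3)] If $w$ is the shortest element of $W_IwW_J$, then $W_I\cap wW_Jw^{-1}$ is generated by the vertices $s$ of $I$ for which $w^{-1}sw$ is a vertex of $J$, see \cite[Lemma 2.25]{AB08}.
\end{itemize}

We need two lemmas about boundaries. The first one combines known results.

\begin{lem}\label{embed}
If $W_L$ is hyperbolic and $L$ has a PL embedding in $\Sp^3$, then $\partial W_L$ embeds in $\Sp^3$.
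\end{lem}
\begin{proof}
By \cite{AP25}, if a finite simplicial complex has a PL embedding in a PL manifold, then it is a subcomplex of a triangulation of that manifold. So let $K\supset L$ be a triangulation of $\Sp^3$. Let $K'$ be obtained by starring, in order of decreasing dimension, each simplex $\sigma$ not in $L$ at its barycentre $b_\sigma$. A simplex of $K'$ is spanned by a possibly empty simplex $\tau$ of $L$ and by barycentres $b_{\sigma_1},\dots,b_{\sigma_j}$ with $\tau\subset\sigma_1\subset\dots\subset\sigma_j$. Thus $L$ is full in $K'$ and, since $L$ is flag, so is $K'$.

The complex $\Sigma_{K'}$ is a piecewise Euclidean CAT(0) PL $4$-manifold, so its visual boundary is $\Sp^3$ by \cite[Theorem 3b.2]{DJ91}. Since $\Sigma_L$ is convex in $\Sigma_{K'}$, its visual boundary embeds in this sphere.
\end{proof}

\begin{lem}\label{intersect}
Let $W_L$ be hyperbolic and let $I,J\subset L$ be full subcomplexes. Assume that each vertex outside $I$ has at most one neighbour in $I$. Then any two cosets $C=gW_I$ and $C'=g'W_J$ satisfy $\partial C\cap\partial C'=\partial(C\cap C')$.
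\end{lem}
\begin{proof}
After a translation we have $C=W_I$ and $C'=wW_J$, with $w$ shortest in $W_IwW_J$. By (H1), the set $\partial C\cap\partial C'$ is the boundary of $H=W_I\cap wW_Jw^{-1}$. If $w=1$, then $H=C\cap C'$.

If $w\neq1$, then $C\cap C'=\varnothing$, and the first letter $r$ of a reduced word for $w$ is not in $I$. Let $s\in I$ be one of the generators of $H$ given by (C3). Distinct generators are not conjugate, so $s$ commutes with $w$. By (C2), $s$ is adjacent to $r$. Hence there is at most one such $s$, the group $H$ is finite, and $\partial H=\varnothing$.
\end{proof}

\subsection{Reflection groups}
We use the ball model of $\Hy^N$, with centre $o$. For $u\in\Sp^{N-1}$ and $0<\rho<\pi/2$, the \emph{cap} of centre $u$ and radius $\rho$ is:
\[
B(u,\rho)=\set{p\in\Sp^{N-1}:\langle p,u\rangle\geq\cos\rho}.
\]
It is the ideal boundary of a half-space at distance $\operatorname{artanh}(\cos\rho)$ from $o$. The hyperplanes bounding $B(u,\rho)$ and $B(u',\rho')$ are orthogonal if and only if $\langle u,u'\rangle=\cos\rho\cos\rho'$, in which case we call the caps \emph{orthogonal}. The caps are disjoint if and only if $\langle u,u'\rangle<\cos(\rho+\rho')$.

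The next statement is Poincar\'e's polyhedron theorem, together with the fact that a finite-sided right-angled polyhedron with no two asymptotic sides has a convex co-compact reflection group \cite[Theorem 4.7]{DH13}.

\begin{thm}\label{caps}
Let $\mathcal B$ be a finite set of caps in $\Sp^{N-1}$, any two of which are disjoint or orthogonal. Let $L$ be its \emph{nerve}, that is, the flag complex on $\mathcal B$ whose edges are the orthogonal pairs. Then the reflections in the corresponding hyperplanes generate a convex co-compact subgroup of $\Isom(\Hy^N)$ isomorphic to $W_L$.
\end{thm}

\section{Reduction to a Quasi-Isometric obstruction}

We first introduce the graphs whose Coxeter groups we will be able to encode in a limit set.

\begin{defin}
Let $\Theta$ be a non-empty finite simplicial graph with no triangles and with all valences at least two. We say that $\Theta$ is \emph{obtuse} if there are vectors $v_t$ of equal length in a Euclidean space, one for each vertex $t$, such that for $t\neq s$:
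\[
\abs{v_t-v_s}^2=1\ \text{ if $t$ and $s$ are adjacent,}\qquad \abs{v_t-v_s}^2>2\ \text{ otherwise.}
\]
\end{defin}

For $k\geq2$ let $\Theta_k$ be the \emph{middle levels graph}. Its vertices are the subsets of $\set{1,\dots,2k+1}$ of size $k$ or $k+1$, and two vertices are adjacent when one contains the other.

\begin{lem}\label{obtuse}
The graph $\Theta_k$ is obtuse.
\end{lem}
\begin{proof}
It is bipartite, with all valences equal to $k+1$. Let $m=2k+1$ and let $v_t\in\R^m$ be the orthogonal projection of the indicator vector of $t$ to $(1,\dots,1)^\perp$. Then:
\[
\abs{v_t}^2=\frac{k(k+1)}m,\qquad \abs{v_t-v_s}^2=\abs{t\,\triangle\,s}-\frac{(\abs t-\abs s)^2}{m}.
\]
The second quantity is $1-\frac1m$ for adjacent vertices, and it is at least $2$ for any other distinct vertices. Rescaling gives the required vectors.
\end{proof}

Fix a set $Q\subset\set{4,\dots,2k+1}$ of size $k-1$. The six vertices $Q\cup J$ with $\varnothing\neq J\subsetneq\set{1,2,3}$ span a full hexagon $H\subset\Theta_k$. The group $W_H$ is the reflection group of a right-angled hyperbolic hexagon, so $\partial W_H$ is a circle.

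Let $K$ be the group of all graph automorphisms of $\G_{\Theta_k}$ that fix the vertex $1$. They preserve $4$-cycles, so they permute the walls, but they need not preserve labels. We show that $K$ moves the points of $W_H$ to many different places. We use automorphisms supported on one side of a wall, as in Haglund--Paulin \cite{HP98}.

\begin{lem}\label{orbit}
If $g\in W_H$ has length $r\geq1$, then $\abs{K\cdot g}\geq 2^{-r}k^{r/2-1}$.
\end{lem}
\begin{proof}
For a vertex $t$ of $\Theta_k$, let $G_t$ be the group of permutations of $t$ if $\abs t=k$, and of the complement of $t$ if $\abs t=k+1$. In both cases $G_t$ permutes a set of size $k$, and it acts on $\Theta_k$ fixing $t$ and all its neighbours. Let $t,s$ be distinct non-adjacent vertices of $H$. If $\abs t=k$, then $s$ misses exactly one element of $t$. If $\abs t=k+1$, then $s$ contains exactly one element outside $t$. Either way:
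\begin{equation}\label{size}
\abs{G_t\cdot s}=k.
\end{equation}

Let $\h$ be the wall dual to an edge $(a,at)$ and let $\sigma\in G_t$, viewed as an automorphism of $W_{\Theta_k}$. The graph automorphism $x\mapsto a\,\sigma(a^{-1}x)$ fixes $aW_{\st(t)}$ pointwise. Thus it fixes every edge dual to $\h$ and preserves both sides of $\h$. Define $\sigma_\h\in K$ to be the identity on the side containing $1$, and to be this map on the far side. It sends a wall with label $s$ on the far side to a wall with label $\sigma(s)$.

There are $r$ walls separating $1$ from $g$, and their labels are in $H$. Order them by declaring $\h<\h'$ when $\h$ separates $1$ from $\h'$. Incomparable walls cross, and no three walls cross pairwise because $\Theta_k$ has no triangles. By Dilworth's theorem there is a maximal chain $\h_1<\dots<\h_m$ with $m\geq r/2$. By maximality, some geodesic from $1$ to $g$ crosses $\h_{j+1}$ immediately after $\h_j$. Since these two walls do not cross, their labels $t_j,t_{j+1}$ are distinct and non-adjacent.

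For $\sigma\in G_{t_j}$ the automorphism $\sigma_{\h_j}$ fixes $\h_1,\dots,\h_j$. By \eqref{size}, these automorphisms move $\h_{j+1}$ to at least $k$ different walls. Therefore the $K$-orbit of the chain has at least $k^{m-1}$ elements. Each of them is a subset of the $r$ walls separating $1$ from some point of $K\cdot g$. Hence $k^{m-1}\leq2^r\abs{K\cdot g}$.
\end{proof}

We now average over the circles $\kappa(\partial W_H)$, $\kappa\in K$. This is the length-volume argument by which Pansu \cite{Pa89} and Bourdon \cite{Bo97a} bound conformal dimension from below. For bounds of this kind for right-angled Coxeter groups see also \cite{CDSS}.

\begin{prop}\label{noembed}
Let $D\geq2$ and $k>4\cdot36^D$. Let $M$ be a Hadamard $n$-manifold with sectional curvature in $[-b^2,-1]$, where $(n-1)b<D$. Then there is no quasi-isometric embedding of $W_{\Theta_k}$ in $M$.
\end{prop}
\begin{proof}
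Suppose that $\varphi$ is one, and denote by $\varphi$ also its continuous boundary map. Let $o=\varphi(1)$ and give $\partial M$ the visual metric $e^{-(\cdot|\cdot)_o}$, see \cite{Bo95}. Define:
\[
\omega(g)=e^{-d(o,\varphi(g))},\qquad g\in W_{\Theta_k}.
\]
By volume comparison, the ball of radius $R$ about $o$ is covered by $O(e^{(n-1)bR})$ unit balls, and the preimages of unit balls have uniformly bounded cardinality. Since $(n-1)b<D$, the norm $\|\omega\|_D$ in $\ell^D(W_{\Theta_k})$ is finite.

Let $U(g)$ be the set of endpoints of geodesic rays of $\G_{\Theta_k}$ that start at $1$ and pass through $g$. By the stability of quasi-geodesics there are constants $c,\delta>0$ such that:
\begin{itemize}
\item $\diam\varphi(U(g))\leq c\,\omega(g)$ for every $g$;
\item the endpoints of any bi-infinite geodesic through $1$ have images at distance at least $\delta$.
\end{itemize}

Let $F_r$ be the set of elements of $W_H$ of length $r$, so that $\abs{F_r}\leq6^r$. For $\kappa\in K$, the set $\varphi(\kappa(\partial W_H))$ is connected, it has diameter at least $\delta$, and it is covered by the sets $\varphi(U(\kappa g))$ with $g\in F_r$. Thus:
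\[
\delta\leq c\sum_{g\in F_r}\omega(\kappa g).
\]
The group $K$ acts on the vertices at distance $r$ from $1$ through a finite group. Averaging over that group, and then using H\"older's inequality and Lemma \ref{orbit}, we get:
\begin{align*}
\delta&\leq c\sum_{g\in F_r}\frac1{\abs{K\cdot g}}\sum_{g'\in K\cdot g}\omega(g')
\leq c\,\|\omega\|_D\sum_{g\in F_r}\abs{K\cdot g}^{-1/D}\\
&\leq c\,\|\omega\|_D\,k^{1/D}\left(\frac{2\cdot6^D}{\sqrt k}\right)^{r/D}.
\end{align*}
The last term tends to zero as $r\to\infty$, which is a contradiction.
\end{proof}

\subsection{General Proof assuming the recognition theorem}
Proposition \ref{noembed} concerns a single group. The following result, whose proof takes up Sections 3 and 4, turns it into a statement about a topological space.

\begin{customthm}{\ref{recognition}}
For every obtuse graph $\Theta$ there is a two-dimensional continuum $X_\Theta\subset\Sp^3$ such that:
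\begin{itemize}
\item[(i)] $X_\Theta$ is homeomorphic to the limit set of a convex co-compact right-angled reflection group in $\Isom(\Hy^N)$, for some $N$;
\item[(ii)] $W_\Theta$ embeds quasi-isometrically in every hyperbolic group $\Gamma$ with $\partial\Gamma\cong X_\Theta$.
\end{itemize}
\end{customthm}

Granting this, we obtain:

\begin{thm}\label{main}
For every $D\geq 2$ there is a two-dimensional continuum $X\subset\Sp^3$ such that:
\begin{itemize}
\item[(i)] $X$ is homeomorphic to the limit set of a convex co-compact right-angled reflection group in $\Isom(\Hy^N)$, for some $N$;
\item[(ii)] $X$ is not homeomorphic to the limit set of any convex co-compact subgroup of $\Isom(\Hy^n)$ with $n\leq D$.
\end{itemize}
\end{thm}
\begin{proof}
Take $k>4\cdot36^D$. By Lemma \ref{obtuse} we can apply Theorem \ref{recognition} to $\Theta_k$, and $X=X_{\Theta_k}$ satisfies (i). Suppose that $\Gamma\subset\Isom(\Hy^n)$, with $n\leq D$, is convex co-compact with limit set homeomorphic to $X$. Then $W_{\Theta_k}$ embeds quasi-isometrically in $\Gamma$, and hence in $\Hy^n$. This contradicts Proposition \ref{noembed} with $b=1$.
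\end{proof}

\section{Gluing argument}

In this section we realise an obtuse graph $\Theta$ by caps in a sphere of large dimension, and we add to them the caps of several three-dimensional polyhedra. All the polyhedra pass through the centre $o$, and two of them meet either along a geodesic or only at $o$. Apart from the sides that they share, their sides will be so far from $o$ that they do not interact.

Let $T$ be the vertex set of $\Theta$ and let $y,z$ be two new symbols. Define:
\[
\A=T\cup\set{y,z},\qquad \E=\big\{\set{t,y}:t\in T\big\}\cup\big\{\set{t,z}:t\in T\big\}\cup\big\{\set{y,z}\big\}.
\]
The elements of $\A$, which we call \emph{axes}, index the geodesics, and the elements of $\E$ index the polyhedra. Our goal is:

\begin{prop}\label{gluing}
Let $\Theta$ be an obtuse graph. There is a finite flag complex $L$, with distinct \emph{special} vertices $x^+,x^-$ for $x\in\A$, such that:
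\begin{enumerate}
\item $L$ is the union of a copy of $\Theta$, in which $t\in T$ is identified with $t^+$, and of full subcomplexes $S_e$, $e\in\E$, each of which triangulates $\Sp^2$;
\item the special vertices of $S_e$ are the four vertices $x^\pm$ with $x\in e$, and for $e\neq f$ every vertex of $S_e\cap S_f$ is special;
\item the only edges joining two special vertices are the edges of $\Theta$;
\item a non-special vertex has at most one special neighbour;
\item $W_L$ is isomorphic to a convex co-compact right-angled reflection group in $\Isom(\Hy^N)$, for some $N$.
\end{enumerate}
\end{prop}

We begin with the polyhedron to be attached. Tile $\Hy^3$ by regular right-angled dodecahedra, so that $o$ is a vertex and the edges at $o$ point along the standard basis $\pm e_1,\pm e_2,\pm e_3$. A \emph{mirror} is a plane containing a face of the tiling. The reflections in the mirrors generate a co-compact group, which has no parabolics. Hence two distinct mirrors are orthogonal or have disjoint closures in $\Hy^3\cup\Sp^2$.

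Each coordinate axis is a union of edges, and it is crossed orthogonally by a mirror at each of its vertices. Thus there are arbitrarily small $\rho\in(0,\pi/4)$ for which all the caps $B(\pm e_i,\rho)$ are bounded by mirrors. We call such a radius \emph{admissible}.

\begin{lem}\label{polyhedron}
Let $\rho,\rho'$ be admissible and let $0<\varepsilon<\min(\rho,\rho')$. There is a finite set $\mathcal P$ of caps in $\Sp^2$, pairwise disjoint or orthogonal, whose nerve triangulates $\Sp^2$, and which consists of:
\begin{itemize}
\item the four disjoint \emph{large} caps $B(e_1,\rho)$, $B(-e_1,\rho')$, $B(e_2,\rho)$, $B(-e_2,\rho')$;
\item \emph{small} caps of radius less than $\varepsilon$, each of which contains a point outside the large caps.
\end{itemize}
\end{lem}
\begin{proof}
The tiles are compact and the mirrors are locally finite, so every ray from $o$ crosses mirrors that are arbitrarily far from $o$. By compactness, $\Sp^2$ is covered by the interiors of finitely many caps of radius less than $\varepsilon$ that are bounded by mirrors. Remove from $\Hy^3$ the open half-spaces determined by these caps and by the four large ones. What is left is a compact right-angled polyhedron $P$, with $o$ in its interior. Let $\mathcal P$ be the set of caps of its faces.

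The large caps are disjoint because $\rho,\rho'<\pi/4$, and their mirrors are closer to $o$ than the other chosen mirrors. So all four belong to $\mathcal P$. By Andreev's lemma \cite{An70}, a set of faces of a right-angled polyhedron has a common point whenever the planes containing them do. Hence non-adjacent faces of $P$ lie in mirrors with disjoint closures. Their caps cannot be nested, so they are disjoint. Moreover, three pairwise adjacent faces meet at a vertex, so the nerve is the triangulation dual to $\partial P$. Finally, a small cap is connected and is not contained in any large cap, so it is not contained in their union.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gluing}]
Let $v_t\in\R^m$ be vectors of common length $a$ showing that $\Theta$ is obtuse. Let $\R^N$ be obtained from $\R^m$ by adding orthonormal vectors $u_0,u_y,u_z$ and $w_e$, $e\in\E$, all orthogonal to $\R^m$. For a small admissible $\rho$ define the unit vectors:
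\[
u_t=\sqrt2\,\sin\rho\cdot v_t+\sqrt{1-2a^2\sin^2\rho}\cdot u_0,\qquad t\in T.
\]
They satisfy:
\begin{equation}\label{inner}
\langle u_t,u_s\rangle=1-\abs{v_t-v_s}^2\sin^2\rho.
\end{equation}
Fix $\rho$ so small that these products are all positive. Then fix an admissible $\rho'$ so small that the caps $B(-u_t,\rho')$, $t\in T$, are pairwise disjoint. The \emph{special caps} are:
\[
x^+=B(u_x,\rho),\qquad x^-=B(-u_x,\rho'),\qquad x\in\A.
\]
If $t,s$ are adjacent, then \eqref{inner} equals $\cos^2\rho$, so $t^+$ and $s^+$ are orthogonal. If $t\neq s$ are not adjacent, then \eqref{inner} is less than $\cos2\rho$, so $t^+$ and $s^+$ are disjoint. Apart from the pairs $t^-,s^-$, any other two special caps have centres at angle at least $\pi/2$. Thus two special caps are orthogonal if they form an edge of $\Theta$, and they are disjoint otherwise.

For $e=\set{x,x'}\in\E$, the vectors $u_x,u_{x'},w_e$ are an orthonormal basis of a subspace $V_e$. Let $K_e$ be the unit sphere of $V_e$ with the interiors of the four special caps of $x$ and $x'$ removed.

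\medskip
\noindent\textbf{Claim:} The compact sets $K_e$ are pairwise disjoint, and $K_e$ is disjoint from $x^\pm$ whenever $x\notin e$.

\smallskip
\noindent\emph{Proof of Claim:} Let $e\neq f$. The set $e\cup f$ contains at most two elements of $T$, so the vectors $w_e$, $w_f$ and $u_x$, $x\in e\cup f$, are linearly independent. Hence the only unit vectors of $V_e\cap V_f$ are the vectors $\pm u_x$ with $x\in e\cap f$, and these are not in $K_e$.

Now let $p\in K_e$ and $x\notin e$. If $x\notin T$ or $e=\set{y,z}$, then $\langle p,u_x\rangle=0$, so $p\notin x^\pm$. Otherwise $x\in T$ and $e$ contains some $t\in T$, and we have:
\[
\langle p,u_x\rangle=\langle p,u_t\rangle\langle u_t,u_x\rangle,\qquad 0<\langle u_t,u_x\rangle<1.
\]
Since $-\cos\rho'\leq\langle p,u_t\rangle\leq\cos\rho$, we get $-\cos\rho'<\langle p,u_x\rangle<\cos\rho$. So again $p\notin x^\pm$.\hfill$\square$

\medskip
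Choose $\varepsilon<\min(\rho,\rho')$ so that $4\varepsilon$ is less than the distance between any two of the sets shown to be disjoint in the Claim, and between any two disjoint special caps. Let $\mathcal P$ be given by Lemma \ref{polyhedron}. For each $e=\set{x,x'}$, identify $\R^3$ with $V_e$ by sending $(e_1,e_2,e_3)$ to $(u_x,u_{x'},w_e)$. Let $\mathcal P_e$ be the set of caps of $\Sp^{N-1}$ with the same centres and radii as those of $\mathcal P$. Its large caps are the special caps of $x$ and $x'$. Being orthogonal or disjoint depends only on the radii and on the angle between the centres, so the caps of $\mathcal P_e$ are pairwise disjoint or orthogonal, and their nerve $S_e$ triangulates $\Sp^2$.

A small cap of $\mathcal P_e$ meets $K_e$ and has diameter less than $2\varepsilon$. Therefore it is disjoint from the small caps of $\mathcal P_f$ for $f\neq e$, it is disjoint from $x^\pm$ for $x\notin e$, and it meets at most one special cap. It follows that any two caps of $\bigcup_e\mathcal P_e$ are disjoint or orthogonal. Let $L$ be the nerve of this set. A simplex of $L$ that contains a small cap of $\mathcal P_e$ lies in $S_e$. Any other simplex is a special vertex or an edge of $\Theta$, because $\Theta$ has no triangles. This proves (1)--(4), and (5) follows from Theorem \ref{caps}.
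\end{proof}

\begin{cor}\label{continuum}
For $L$ as in Proposition \ref{gluing}, the space $\partial W_L$ is a two-dimensional continuum that embeds in $\Sp^3$.
\end{cor}
\begin{proof}
We have $\dim\partial W_L\leq\dim L=2$, and $\partial W_L$ contains $\partial W_{S_e}\cong\Sp^2$.

No simplex separates a sphere $S_e$. Each $S_e$ shares with $S_{\set{y,z}}$ a pair of non-adjacent vertices, and every vertex of $L$ lies in some $S_e$. Hence $L$ is connected, is not a simplex, and is not separated by a simplex. So $W_L$ is one-ended \cite[Section 8.7]{Da08}, and its boundary is connected.

Consider the graph formed by $\Theta$, the special vertices and, for each $e$, a cone over the four special vertices of $S_e$. Embed it piecewise linearly in $\Sp^3$. Thicken each cone to a thin PL ball that tapers to a point at each of its four leaves, so that the balls meet $\Theta$ and each other only at these leaves. The boundary of the ball, with its four marked points, is PL homeomorphic to $S_e$ with its special vertices. This is a PL embedding of $L$ in $\Sp^3$, and Lemma \ref{embed} applies.
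\end{proof}

\section{Proof of the recognition theorem}

Fix an obtuse graph $\Theta$ and the complex $L$ of Proposition \ref{gluing}. Write $W=W_L$, $\Sigma=\Sigma_L$ and $X=\partial W$. Let $\G$ be the graph with vertex set $W$ in which $g$ is joined to $gt^+$ for each $t\in T$. Its components are the cosets $gW_\Theta$, and each is a copy of the Cayley graph $\G_\Theta$. The main step is to show that the topology of $X$ determines $\G$.

\begin{prop}\label{action}
There is a homomorphism $h\mapsto h_*$ from the homeomorphism group of $X$ to the automorphism group of $\G$ with the following property. If a sequence $g_i$ in a coset of $W_\Theta$ converges to $\xi\in X$, then $h_*(g_i)$ converges to $h(\xi)$.
\end{prop}
\begin{proof}
For $x\in\A$ let $D_x$ be the infinite dihedral group generated by $x^+$ and $x^-$. We call a coset $gD_x$ a \emph{line}, with axis $x$, and a coset $gW_{S_e}$ a \emph{block}. By (C1), two distinct lines have at most one common element, and a line that is not contained in a block meets it in at most one element. The intersection of two distinct blocks is empty, a single element or a line. Every axis belongs to at least two elements of $\E$, so every line is the intersection of two blocks.

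\medskip
\noindent\textbf{Claim 1:} The subspaces of $X$ homeomorphic to $\Sp^2$ are exactly the boundaries of the blocks.

\smallskip
\noindent\emph{Proof of Claim:} The boundary of a block is a $2$-sphere. For the converse, let $L_0$ be the full subcomplex on the special vertices, which is $\Theta$ together with isolated points. The sphere $S_e$ meets the rest of $L$ only in the four non-adjacent vertices $F_e=S_e\cap L_0$. Thus $W$ is obtained by amalgamating the groups $W_{S_e}$ to $W_{L_0}$ along the groups $W_{F_e}$. Accordingly, $\Sigma$ is a tree of spaces over the Bass--Serre tree. The vertex spaces are the translates of $\Sigma_{L_0}$ and of the $\Sigma_{S_e}$, and the edge spaces are the translates of the trees $\Sigma_{F_e}$.

For an edge $a$ of the Bass--Serre tree, let $\Sigma_a^+$ and $\Sigma_a^-$ be the unions of the vertex spaces on its two sides. They cover $\Sigma$ and intersect in the edge space $E_a$. Since $E_a$ is convex, so are they. Hence $X$ is the union of the closed sets $\partial\Sigma_a^\pm$, which intersect in the Cantor set $\partial E_a$.

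Let $Z\subset X$ be a $2$-sphere. The complement of a closed totally disconnected subset of $\Sp^2$ is connected and dense. So $Z$ lies in exactly one of the sets $\partial\Sigma_a^\pm$, and we orient $a$ towards that side. Suppose that there is an infinite directed path. The edge spaces form a locally finite family, so the nested sides towards which the path points leave every bounded set. By (H2), $Z$ would then be a point.

Thus there is a vertex at which all edges point inwards. A ray from a point of that vertex space to a point of $Z$ lies in each of the corresponding convex sides, and so it stays in the vertex space. Hence $Z$ lies in the boundary of a vertex space. Since $\dim\partial W_{L_0}\leq1$, it lies in the boundary of a block, and by invariance of domain it is equal to it.\hfill$\square$

\medskip
\noindent\textbf{Claim 2:} Every homeomorphism $h$ of $X$ induces a permutation of the blocks and a permutation of the lines, defined by $\partial(h(C))=h(\partial C)$. These permutations preserve inclusions.

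\smallskip
\noindent\emph{Proof of Claim:} We check the hypothesis of Lemma \ref{intersect} for $I=S_e$ and for $I=\set{x^+,x^-}$. Let $s$ be a vertex outside $I$. By (1) and (2) of Proposition \ref{gluing}, its neighbours in $I$ are special. If $s$ is not special, there is at most one by (4). If $s$ is special, they are vertices of $\Theta$ by (3), and $I$ contains at most one vertex of $\Theta$.

Therefore $\partial C\cap\partial C'=\partial(C\cap C')$ whenever $C$ and $C'$ are lines or blocks. In particular, lines and blocks are determined by their boundaries, and $C\subset C'$ if and only if $\partial C\subset\partial C'$. Moreover, by Claim 1, the boundaries of lines are exactly the non-empty intersections of two distinct $2$-spheres in $X$. These descriptions are preserved by $h$.\hfill$\square$

\medskip
\noindent\textbf{Claim 3:} There is a unique permutation $h_*$ of $W$ that maps each line $\ell$ onto $h(\ell)$.

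\smallskip
\noindent\emph{Proof of Claim:} Call three distinct lines a \emph{tripod} if any two of them lie in a common block, but no block contains all three. By Claim 2, $h$ permutes the tripods. For $g\in W$ and $t\in T$, the lines $gD_t,gD_y,gD_z$ form a tripod, and we call their common element $g$ its \emph{centre}.

There are no other tripods. Indeed, let $\ell_1,\ell_2,\ell_3$ be a tripod and let $C_i$ be a block containing the two lines other than $\ell_i$. The three blocks are distinct, so their pairwise intersections are exactly the three lines. By the Helly property the blocks have a common element $g$, which then lies on all three lines. Distinct lines through $g$ have distinct axes, and any two of these three axes form an element of $\E$. So the axes are $t,y,z$ for some $t\in T$.

Two tripods with the same centre $g$ share the lines $gD_y$ and $gD_z$. Conversely, two tripods that share two lines have the same centre. Hence $h$ induces a permutation $h_*$ of the set $W$ of centres. Every line $\ell$ through $g$ belongs to a tripod with centre $g$, so $h_*(g)\in h(\ell)$. Applying this also to $h^{-1}$ gives $h_*(\ell)=h(\ell)$. Uniqueness holds because each element of $W$ is the intersection of two lines.\hfill$\square$

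\medskip
\noindent\textbf{Claim 4:} The permutation $h_*$ is an automorphism of $\G$.

\smallskip
\noindent\emph{Proof of Claim:} A \emph{quadrilateral} is a cyclic sequence of four distinct elements $g_1,\dots,g_4$ of $W$ such that $g_i$ and $g_{i+1}$ lie on a line $\ell_i$, with $\ell_i\neq\ell_{i+1}$ for all $i$. By Claim 3, $h_*$ permutes the quadrilaterals. So it suffices to show that the edges of $\G$ are exactly the pairs of consecutive elements of quadrilaterals.

If $t\in T$ and $s$ is a neighbour of $t$ in $\Theta$, then $g,\,gt^+,\,gt^+s^+,\,gs^+$ is a quadrilateral. Conversely, take a quadrilateral, let $x_i$ be the axis of $\ell_i$, and let $d_i=g_i^{-1}g_{i+1}\in D_{x_i}\setminus\set1$. Then $x_i\neq x_{i+1}$ and $d_1d_2d_3d_4=1$. Applying the retractions onto $D_{x_1}$ and $D_{x_2}$, we find that $d_3=d_1^{-1}$ and $d_4=d_2^{-1}$. Thus $d_1d_2=d_2d_1$. The reduced words of $d_1$ and $d_2$ have no letter in common, so both concatenations are reduced. By (C2), every letter of $d_1$ is adjacent in $L$ to every letter of $d_2$. By Proposition \ref{gluing}(3), this forces $d_1=t^+$ for some $t\in T$.\hfill$\square$

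\medskip
By the uniqueness in Claim 3, the map $h\mapsto h_*$ is a homomorphism. Let $g_i$ be a sequence in a coset of $W_\Theta$ that converges to $\xi\in X$, and let $\ell_i=g_iD_y$. Since $D_y\cap W_\Theta$ is trivial, each line occurs only finitely many times in the sequence $\ell_i$. The same is then true of the sequence $h(\ell_i)$. Only finitely many lines meet a bounded set, so (H2) applies to both sequences. From $g_i\in\ell_i$ we get $\partial\ell_i\to\xi$, and hence $\partial(h(\ell_i))\to h(\xi)$. From $h_*(g_i)\in h(\ell_i)$ we conclude that $h_*(g_i)\to h(\xi)$.
\end{proof}

We can now prove the result that was assumed in Section 2.

\begin{thm}\label{recognition}
For every obtuse graph $\Theta$ there is a two-dimensional continuum $X_\Theta\subset\Sp^3$ such that:
\begin{itemize}
\item[(i)] $X_\Theta$ is homeomorphic to the limit set of a convex co-compact right-angled reflection group in $\Isom(\Hy^N)$, for some $N$;
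\item[(ii)] $W_\Theta$ embeds quasi-isometrically in every hyperbolic group $\Gamma$ with $\partial\Gamma\cong X_\Theta$.
\end{itemize}
\end{thm}
\begin{proof}
Let $X_\Theta\subset\Sp^3$ be the copy of $X=\partial W$ given by Corollary \ref{continuum}. Then (i) is Proposition \ref{gluing}(5).

For (ii), identify $\partial\Gamma$ with $X$ and fix a metric on $X$. By Proposition \ref{action}, the group $\Gamma$ acts on $\G$. So it permutes the cosets $C$ of $W_\Theta$, and $\partial(\gamma_*C)=\gamma(\partial C)$ for every $\gamma\in\Gamma$. Let $\Gamma_0$ be the stabiliser of the coset $W_\Theta$ and let $Y=\partial W_\Theta\subset X$. The graph $\Theta$ contains a full cycle, because all its valences are at least two. That cycle has length at least five, because $\Theta$ has no triangles and $W$ is hyperbolic. Hence $W_\Theta$ is non-elementary.

In a Cayley graph of $\Gamma$, let $\mathcal H$ be the set of vertices that lie on a bi-infinite geodesic with both endpoints in $Y$. This set is quasi-convex and $\Gamma_0$-invariant, and $\partial\mathcal H=Y$. By compactness, there is $\eta>0$ such that the endpoints of any bi-infinite geodesic through $1$ are at distance at least $\eta$ in $X$. Therefore:
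\[
\diam\partial(\gamma^{-1}_*W_\Theta)=\diam\gamma^{-1}(Y)\geq\eta\qquad\text{for all }\gamma\in\mathcal H.
\]
By (H2), applied in $W$, only finitely many cosets of $W_\Theta$ have a boundary of diameter at least $\eta$. If $\gamma$ and $\gamma'$ give the same coset $\gamma^{-1}_*W_\Theta$, then $\gamma'\in\Gamma_0\gamma$. So $\mathcal H$ is a finite union of $\Gamma_0$-orbits. It follows that $\Gamma_0$ is a quasi-convex subgroup of $\Gamma$, and that it is a hyperbolic group with boundary $Y$.

By (H3), the action of $\Gamma_0$ on the distinct triples of $Y$ is proper and co-compact. The group $\Gamma_0$ also acts by automorphisms on the component $\G_\Theta$ of $\G$, and by Proposition \ref{action} this induces the given action on $Y=\partial\G_\Theta$. By (H3) again, the action on $\G_\Theta$ is proper and co-compact. Thus $W_\Theta$ is quasi-isometric to $\Gamma_0$, which is quasi-isometrically embedded in $\Gamma$.
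\end{proof}

Proposition \ref{noembed} uses only the curvature bounds of the target. Together with Theorem \ref{recognition} it therefore gives:

\begin{cor}\label{pinched}
Let $D\geq2$ and $k>4\cdot36^D$. Then $X_{\Theta_k}$ is not homeomorphic to the limit set of a convex co-compact group of isometries of a Hadamard $n$-manifold with sectional curvature in $[-b^2,-1]$ and $(n-1)b<D$. In particular, this holds for every non-compact rank one symmetric space of real dimension at most $D/2$.
\end{cor}

Our argument relies on the $2$-spheres contained in the limit set. It does not decide the question of \cite{DLMR2} for one-dimensional continua, nor for the \v Cech cohomology $3$-sphere in $\Sp^4$ that is discussed there.

\end{document}
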